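\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newenvironment{blanko}[1]{\begin{para}\textbf{#1}}{\end{para}}

\newcommand{\pro}{\nrightarrow}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Subst}{\mathbf{Subst}}
\newcommand{\RPat}{\mathbf{RPat}}
\newcommand{\pAlg}{\mathbf{pAlg}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\Sym}{\mathsf{S}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
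\newcommand{\E}{\mathcal{E}}

\title{Regular patterns and substitudes\\ for an arbitrary doctrine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Batanin, Kock and Weber proved that regular patterns are biequivalent to substitudes. Both notions make sense when the free-symmetric-monoidal-category monad is replaced by any $2$-monad $T$ preserving the Gabriel factorisation, on enriched or on internal categories. We determine the $T$ for which the theorem is true. It is necessary and sufficient that $Tf$ be Guitart exact for every bijective-on-objects functor $f$, and that Day convolution of pointed unital presheaves on free algebras be associative. The comparison of operads with Feynman categories extends accordingly. For strongly finitary $T$ on $\Cat$ we show that the first condition implies the second, and that substitudes embed fully faithfully into pinned algebras even when the first condition fails. A finitary example shows that neither statement holds for general $T$.
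\end{abstract}

\setcounter{section}{-1}
\section{Introduction and overview of results}

An algebraic structure can be described by its many-to-one operations, or by a structured category which these operations generate. Operads and props are related in this way, as are clones and Lawvere theories. For symmetric monoidal structure, Batanin, Kock and Weber \cite[Theorems 5.14 and 5.16]{BKW} turned this relation into an equivalence: the regular patterns of Getzler \cite{Getzler} are biequivalent to the substitudes of Day and Street \cite{DS}, and the Feynman categories of Kaufmann and Ward \cite{KW} are biequivalent to coloured operads. They also recognised Getzler's axiom as Guitart exactness \cite{Guitart,WeberKan} of a morphism of algebras for the free-symmetric-monoidal-category monad $\Sym$. In this form the axiom can be stated for any $2$-monad, but their proofs depend on the combinatorics of $\Sym$.

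The theory for $\Sym$ has since been carried a long way. Enriched versions are due to Caviglia \cite{Caviglia} and to Anel, Fiore and Gambino \cite{AFG}. Haugseng and Kock \cite{HK} treated $\infty$-operads, and Zetto \cite{Zetto} enriched $\infty$-operads. Barkan, Haugseng and Steinebrunner \cite{BHS} characterised envelopes for a class of algebraic patterns.

For a general monad $T$, the role of substitudes is played by the generalised multicategories of Burroni \cite{Burroni}, Leinster \cite{Leinster}, and Cruttwell and Shulman \cite{CS}. The free $T$-algebra on such a multicategory has been described under various sufficient hypotheses. Hermida \cite{Hermida} assumes $T$ cartesian. Hyland \cite{Hyland} assumes that the presheaf construction lifts to $T$-algebras. Chikhladze, Clementino and Hofmann \cite{CCH,Chikhladze} impose Beck--Chevalley conditions, as is usual in the order-enriched theory \cite{HST}. Our formula for the homs of the free algebra is the one found in these works.

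In the present paper we find the hypothesis that is both necessary and sufficient for the Batanin--Kock--Weber theorem. It covers monads, such as the one for countable products, which do not preserve composition of profunctors. We work with $2$-categories throughout, and make no claim about $\infty$-categories.

\begin{blanko}{Regular patterns and substitudes.}
By a \emph{doctrine} we mean a $2$-monad $(T,\eta,\mu)$, on enriched or internal categories, that preserves bijective-on-objects functors and fully faithful functors. A doctrine acts on profunctors. A \emph{regular pattern} is an essentially surjective, Guitart exact morphism of $T$-algebras $\tau:TC\to M$. A \emph{substitude} is a profunctor $P:TC\pro C$ with identities and an associative substitution law. Every regular pattern has a substitude $\End(\tau)=M(\tau,\tau\eta)$ of many-to-one maps.
\end{blanko}

\begin{blanko}{Two conditions.}\label{conditions}
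A profunctor $\Phi:TC\pro B$ is a family of presheaves on a free algebra. Its \emph{convolution} is
\[
\Phi^\sharp(x,y)=\int^{X\in T^2C}TC(x,\mu X)\otimes T\Phi(X,y),\qquad y\in TB .
\]
For $T=\Sym$ this is the Day convolution of the presheaves $\Phi(-,y_i)$. Call $\Phi$ \emph{unital} if unary convolution leaves it unchanged, and \emph{pointed} if it receives a map from a representable profunctor. Our conditions, made precise in \ref{convolution}, are:
\begin{itemize}
\item[(E)] $Tf$ is exact for every bijective-on-objects functor $f$.
\item[(A)] Convolution of pointed unital profunctors $TC\pro B$ is associative.
\end{itemize}
\end{blanko}

Here is the main theorem.

\begin{thm*}
{\upshape (Cf.~Theorem~\ref{thm:main} and Corollary~\ref{cor:operads}.)}
For a doctrine $T$, the passage $\End$ from regular patterns to substitudes is a biequivalence if and only if $T$ satisfies {\upshape (E)} and {\upshape (A)}. In that case it preserves categories of algebras, and it identifies $T$-operads, with all their $2$-cells, with the regular patterns whose pinning $C\to M$ is fully faithful.
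\end{thm*}

Corollary~\ref{cor:operads} also has a version with groupoids of pins, which for $T=\Sym$ is the theorem about Feynman categories.

Condition (E) amounts to asking that the theorem hold for the substitudes coming from categories. One would like this to be enough. It is enough for the doctrines on $\Cat$ that are presented by functors $A^n\to A$, natural transformations and equations. For these, half of the theorem needs no condition at all.

\begin{thm*}
{\upshape (Cf.~Theorem~\ref{thm:finitary}.)}
Let $T$ be a strongly finitary doctrine on $\Cat$. Then substitudes embed, $2$-fully faithfully and coreflectively, into pinned $T$-algebras. Regular patterns are biequivalent to substitudes via $\End$ if and only if {\upshape (E)} holds.
\end{thm*}

\begin{prop*}
{\upshape (Cf.~Propositions~\ref{prop:notE} and~\ref{prop:notA}.)}
Neither of {\upshape (E)} and {\upshape (A)} implies the other. There is a finitary doctrine on $\Cat$ satisfying {\upshape (E)}, with a substitude that does not arise from any pinned algebra.
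\end{prop*}

Section~\ref{sec:strict} sets up the notions and reduces to strict regular patterns. Section~\ref{sec:exact} develops a small calculus of exact cells. In Section~\ref{sec:env} this calculus is used to put a category structure on $P^\sharp$, by means of (E), and then a $T$-algebra structure, by means of (A). Section~\ref{sec:main} proves the main theorem. Its converse half tests the biequivalence on substitudes of two kinds: those coming from categories, and those whose objects are presheaves. Section~\ref{sec:fin} treats strongly finitary doctrines by codescent, and Section~\ref{sec:ex} contains the examples.

\section{Doctrines and strictification}\label{sec:strict}

\begin{blanko}{Categories and profunctors.}\label{setting}
Let $\K$ be either $\V\text{-}\Cat$, for a complete and cocomplete symmetric monoidal closed category $\V$, or $\Cat(\E)$, for a Grothendieck topos $\E$. We call its objects categories.

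A profunctor $\Phi:A\pro B$ has values $\Phi(a,b)$, contravariant in $a$, and $\Phi(f,g)$ denotes its restriction along functors $f,g$. Composition of profunctors, $\Phi\odot\Psi$, is written in diagrammatic order. So are composition of arrows and their actions on profunctors, denoted by a dot. A \emph{cell} $(\Phi_1,\dots,\Phi_n)\to\Psi$ \emph{over} $(f,g)$ is a map $\Phi_1\odot\dots\odot\Phi_n\to\Psi(f,g)$. For $n=0$ it is a natural family of elements of $\Psi(fa,ga)$.

We write cells with variables. Each input variable occurs once on each side of an identity, and in the proper order. Such an identity is an equation between composite cells, and so is meaningful in both settings. We use the following standard facts.
\begin{itemize}
\item Profunctors $A\pro B$ admit limits, and $\odot$ has right adjoints in both variables.
\item $\Phi:A\pro B$ has a collage $[\Phi]$, with full inclusions $i$ of $A$ and $j$ of $B$ such that $[\Phi](i,j)=\Phi$.
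\item Bijective-on-objects functors $\tau:A\to M$ correspond to monads $M(\tau,\tau)$ on $A$ among profunctors. We write $M$ also for this profunctor. A functor $M\to W$ is a functor $\sigma:A\to W$ with a map $M\to W(\sigma,\sigma)$ preserving identities and composition. Restriction of profunctors along $\tau$ reflects isomorphisms.
\item The Gabriel factorisation (bijective on objects, then fully faithful) is an enhanced factorisation system \cite[Appendix A]{BKW}. A functor is called essentially surjective when its fully faithful part is an equivalence.
\end{itemize}
\end{blanko}

A \emph{doctrine} is a $2$-monad $T$ on $\K$ preserving both classes of the Gabriel factorisation. We fix one. The next lemma, proved in the Appendix, places us in the framework of \cite{CS}. It allows us to apply $T$ to any identity between cells.

\begin{lemma}\label{lem:extension}
$T$ acts on profunctors and cells, preserving identity cells and substitution. There are cells $\eta:\Phi\to T\Phi$ and $\mu:T^2\Phi\to T\Phi$, natural with respect to all cells and satisfying the monad laws. Moreover $T(K(p,q))=TK(Tp,Tq)$, compatibly with composition in $K$, with the action of functors on homs, and with $\eta$ and $\mu$.
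\end{lemma}

\begin{blanko}{Regular patterns.}
A strict morphism of $T$-algebras $\tau:(A,a)\to(M,b)$ is \emph{exact} if the map
\begin{equation}\label{eq:exact}
\int^{X\in TA}A(x,aX)\otimes TM(T\tau X,Y)\longrightarrow M(\tau x,bY),\qquad [h,k]\mapsto\tau h\cdot bk,
\end{equation}
is invertible. For a pseudo-morphism one inserts the coherence isomorphism. This is Guitart exactness of the coherence square, and it is invariant under equivalence. For $T=\Sym$ it is Getzler's condition, by \cite[Theorem 2.11]{BKW}.

A \emph{regular pattern} is an essentially surjective exact pseudo-morphism $\tau:TC\to M$ to a pseudo-algebra. These form a $2$-category $\RPat_T$. A morphism consists of a functor $f:C\to C'$, a pseudo-morphism $g:M\to M'$ and an invertible algebra $2$-cell $\omega:\tau'\,Tf\cong g\tau$. A $2$-cell is a pair $(\alpha:f\to f',\ \beta:g\to g')$, with $\beta$ an algebra $2$-cell, compatible with $\omega$ and $\omega'$.

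A \emph{pinned algebra} is a strict morphism $\sigma:TC\to W$ to a strict algebra; its \emph{pinning} is $\sigma\eta$. Pinned algebras form a $2$-category $\pAlg_T$, defined in the same way but with $g$ strict and $\omega$ an identity. A \emph{strict regular pattern} is a pinned algebra that is bijective on objects and exact.
\end{blanko}

\begin{prop}\label{prop:strict}
The full sub-$2$-category of $\pAlg_T$ on the strict regular patterns is biequivalent, by inclusion, to $\RPat_T$.
\end{prop}

\begin{proof}
We follow \cite[Proposition 1.6]{BKW}. Take the Gabriel factorisation $\tau=H\tau'$ of a regular pattern. Power's argument \cite{Power}, in the form given in \cite[Appendix A]{BKW}, uses only that the factorisation is enhanced and that $T$ preserves bijective-on-objects functors. It makes $\tau'$ a pinned algebra and $H$ a pseudo-morphism. Since $H$ is an equivalence, $\tau'$ is a strict regular pattern equivalent to $\tau$.

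Let $(f,g,\omega):\tau\to\tau'$ be a morphism between strict regular patterns. As $\tau$ is bijective on objects, there is a functor $g'$ with $g'\tau=\tau'\,Tf$ and an isomorphism $g'\cong g$ restricting to $\omega$. Transport the pseudo-morphism structure to $g'$. Its coherence cell becomes an identity on restriction along the bijective-on-objects functor $T\tau$, so $g'$ is strict. Finally, the inclusion is bijective on $2$-cells by definition.
\end{proof}

\begin{blanko}{Substitudes.}
A \emph{substitude} on $C$ is a $T$-monoid in the sense of \cite{CS}. It consists of a profunctor $P:TC\pro C$, a nullary cell $u$ over $(\eta,1)$, and a cell $m:(TP,P)\to P$ over $(\mu,1)$, such that
\begin{equation}\label{eq:subst}
m(Tu,p)=p,\qquad m(\eta p,u)=p,\qquad m(Tm(\Xi,\xi),p)=m(\mu\Xi,m(\xi,p)).
\end{equation}
Here and below $p$, $\xi$, $\Xi$, $\Theta$ range over $P$, $TP$, $T^2P$, $T^3P$ respectively.

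A morphism of substitudes is a functor $f$ with a cell $\varphi:P\to P'$ over $(Tf,f)$ preserving $u$ and $m$. A $2$-cell is a natural transformation $\alpha:f\to f'$ with $\varphi p\cdot\alpha=T\alpha\cdot\varphi'p$. This defines the $2$-category $\Subst_T$. For $T=\Sym$ it consists of the substitudes of \cite{BKW} and their strict morphisms; every morphism there is isomorphic to a strict one. A \emph{$T$-operad} is a substitude for which $u$ induces an isomorphism $C(1,1)\cong P(\eta,1)$.
\end{blanko}

\begin{blanko}{Endomorphism substitudes and algebras.}\label{End}
For a pinned algebra $\sigma:TC\to(W,w)$ put $\End(\sigma)=W(\sigma,\sigma\eta)$, with $u=\id$ and $m(\xi,p)=w\xi\cdot p$. Here $\xi$ is regarded as an arrow of $TW$, by Lemma~\ref{lem:extension}. Then $Tm(\Xi,\xi)=Tw(\Xi)\cdot\xi$, so that
\begin{equation}\label{eq:wcocone}
w(Tu)=\id,\qquad w(\mu\Xi)\cdot w\xi=w(Tm(\Xi,\xi)).
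\end{equation}
These equations and $w\eta=1$ give \eqref{eq:subst}. We obtain a $2$-functor $\End:\pAlg_T\to\Subst_T$.

An \emph{algebra} for $P$ in $(W,w)$ is a functor $A:C\to W$ with a morphism $\varphi:P\to\End(w\,TA)$ over the identity of $C$. A homomorphism is a natural transformation $\alpha:A\to A'$ with $\varphi p\cdot\alpha=wT\alpha\cdot\varphi'p$. Thus a morphism $P\to\End(\sigma)$ over $f$ is a $P$-algebra structure on $\sigma\eta f$, and a $2$-cell is an $\alpha$ for which $\sigma\eta\alpha$ is a homomorphism.
\end{blanko}

\section{Guitart exactness and convolution}\label{sec:exact}

\begin{blanko}{Exact cells.}
For $f:A\to A'$ and $\Phi:A\pro B$ put $f_!\Phi=A'(1,f)\odot\Phi$. A cell $\Phi\to\Psi$ over $(f,g)$ is the same thing as a map $f_!\Phi\to\Psi(1,g)$. We call the cell \emph{exact} if this map is invertible. Thus \eqref{eq:exact} asks that the cell $b:TM(T\tau,1)\to M(\tau,1)$ be exact.
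\end{blanko}

\begin{lemma}\label{lem:calculus}
\begin{enumerate}
\item[\upshape(1)] Exact cells compose. Restricting the second variable of $\Phi$ along a functor preserves exactness of a cell out of $\Phi$, and reflects it if the functor is bijective on objects.
\item[\upshape(2)] If $\varphi_i:\Phi_i\to\Psi_i$ is exact over $(f_{i-1},f_i)$ for $1\le i\le n$, then $\varphi_1\odot\dots\odot\varphi_n$ is exact.
\item[\upshape(3)] Let $\varphi:\Phi\to\Psi$ lie over $(f,1)$ and $\psi:\Psi\to\Omega$ over $(f',g')$. If $\psi$ and $\psi\varphi$ are exact, then $f'_!f_!\Phi\to f'_!\Psi$ is invertible. Hence composition with $\varphi$ is a bijection from cells out of $\Psi$ over $(kf',l)$ to cells out of $\Phi$ over $(kf'f,l)$.
\item[\upshape(4)] Exact strict morphisms of algebras compose. If $gf$ and $f$ are exact and $f$ is bijective on objects, then $g$ is exact.
\end{enumerate}
\end{lemma}

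\begin{proof}
For cells $\varphi$ over $(f,g)$ and $\psi$ over $(f',g')$, the map attached to $\psi\varphi$ is the composite
\[
f'_!f_!\Phi\longrightarrow(f'_!\Psi)(1,g)\longrightarrow\Omega(1,g'g).
\]
Also, $f_!$ commutes with restriction in the second variable. This gives (1) and (3). For (2), use repeatedly that
\[
f_{0!}\Phi_1\odot\Phi_2\cong\Psi_1(1,f_1)\odot\Phi_2\cong\Psi_1\odot f_{1!}\Phi_2 .
\]
For (4), let $f:(A,a)\to(B,b)$ and $g:(B,b)\to(D,d)$. The map \eqref{eq:exact} for $gf$ is
\[
a_!TB(Tf,1)\odot TD(Tg,1)\longrightarrow B(f,b)\odot TD(Tg,1)\longrightarrow D(gf,d).
\]
The first arrow is induced by the map for $f$. The second is the restriction along $f$ of the map for $g$.
\end{proof}

\begin{blanko}{Convolution.}\label{convolution}
A profunctor $\Phi:A\pro B$ is \emph{pointed} if there is a map $A(1,k)\to\Phi$ for some functor $k:B\to A$; equivalently, a nullary cell over $(k,1)$. Then $T\Phi$ is pointed too. Substitudes are pointed, and so are monads.

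For $\Phi:TC\pro B$ put $\Phi^\sharp=\mu_!T\Phi:TC\pro TB$, and let $\eps:T\Phi\to\Phi^\sharp$ be the canonical exact cell over $(\mu,1)$. (For convolution with respect to a general monad, see also \cite{Koudenburg}.) We say that $\Phi$ is \emph{unital} if $\eps\eta:\Phi\to\Phi^\sharp(1,\eta)$ is invertible; compare the unitary relations of \cite{HST}. Representables are unital, because $TC(1,k)^\sharp=TC(1,\mu Tk)$. The cells $\eps\mu$ and $\eps\,T\eps$ induce a span
\begin{equation}\label{eq:span}
\Phi^\sharp(1,\mu)\longleftarrow(\mu\mu)_!T^2\Phi\xrightarrow{\ \beta_\Phi\ }\Phi^{\sharp\sharp},
\end{equation}
which compares convolution in one step with convolution in two steps. The conditions of \ref{conditions} now read as follows.
\begin{itemize}
\item[(E)] $Tf:TC\to TD$ is exact whenever $f:C\to D$ is bijective on objects.
\item[(A)] $\beta_\Phi$ is invertible for every pointed unital $\Phi:TC\pro B$.
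\end{itemize}
The next lemma shows that (E) makes the left leg of \eqref{eq:span} invertible for pointed $\Phi$.
\end{blanko}

\begin{lemma}\label{lem:E}
Condition {\upshape (E)} holds if and only if $\mu:T^2\Phi\to T\Phi$ is exact for every pointed $\Phi$. In that case, for pointed $\Phi:TC\pro B$, the cells $\eps$, $\eps\mu$, $\eps\mu\mu$ from $T\Phi$, $T^2\Phi$, $T^3\Phi$ to $\Phi^\sharp$ are exact.
\end{lemma}

\begin{proof}
For any $f:C\to D$, exactness of $Tf$ is exactness of $\mu$ at $D(f,1)$. If $f$ is bijective on objects then so is $T^2f$. By Lemma~\ref{lem:calculus}(1) we may then test at $D(f,f)$, which is pointed. This proves one implication.

Conversely, assume (E) and let $A(1,k)\to\Phi$ be a point. Let $K$ be the collage of $A(1,k)$. The inclusion $l:A\to K$ has the right adjoint $r=(1,k)$, so $K(l,1)\cong A(1,r)$. At this profunctor $\mu$ is exact, since both sides of the comparison are $TA(1,\mu T^2r)$. So $Tl$ is exact. The point induces a bijective-on-objects functor $f:K\to[\Phi]$ with $fl=i$. By (E) and Lemma~\ref{lem:calculus}(4), $Ti$ is exact. Restricting along $j$ shows that $\mu$ is exact at $\Phi$.

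The last assertion follows by composing exact cells.
\end{proof}

\section{The hereditary condition and envelopes}\label{sec:env}

\begin{blanko}{Cocones.}\label{cocones}
Let $P$ be a substitude on $C$. A \emph{cocone} for $P$ is a functor $\tau:TC\to M$ with a cell $\kappa:TP\to M(\tau,\tau)$ over $(\mu,1)$ such that
\begin{equation}\label{eq:cocone}
\kappa(Tu)=\id,\qquad\kappa\mu\Xi\cdot\kappa\xi=\kappa\,Tm(\Xi,\xi).
\end{equation}
It is \emph{universal} if $\tau$ is bijective on objects and every cocone is obtained from it by a unique functor out of $M$.

A universal cocone generates $M$. Indeed, a submonad of $M$ through which $\kappa$ factors is itself a cocone, so its inclusion has a section. Thus an equation in $k\in M$ holds identically once it holds for $k=\kappa\xi$ and is stable under composition.

By \eqref{eq:wcocone}, a pinned algebra $\sigma:TC\to(W,w)$ gives a cocone $w$ for $\End(\sigma)$. The induced map
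\[
\hh_\sigma:\End(\sigma)^\sharp\longrightarrow W(\sigma,\sigma)
\]
is the \emph{hereditary map}, and $\sigma$ is \emph{hereditary} if it is invertible. For $T=\Sym$ this is the condition of \cite[3.2]{BKW}. Exact pinned algebras are hereditary: restrict the variable $Y$ in \eqref{eq:exact} along $T(\sigma\eta)$.
\end{blanko}

\begin{lemma}\label{lem:unit}
For a universal cocone, $\iota=\kappa\eta:P\to M(\tau,\tau\eta)$ is invertible, and
\[
\iota u=\id,\qquad\iota\,m(\xi,p)=\kappa\xi\cdot\iota p .
\]
\end{lemma}

\begin{proof}
By naturality of $\eta$ we have $\iota u=\kappa(Tu)=\id$ and
\[
\kappa\xi\cdot\kappa\eta p=\kappa\mu\eta\xi\cdot\kappa\eta p=\kappa\,Tm(\eta\xi,\eta p)=\kappa\eta\,m(\xi,p).
\]
Consider the monad $N(x,y)=\int_c[P(y,c),P(x,c)]$ on $TC$. By the first and third equations of \eqref{eq:subst}, the transpose $TP\to N$ of $m$ is a cocone. So $M$ acts on $P$, by an action $*$ with $\kappa\xi*p=m(\xi,p)$. The equation $\iota(k*p)=k\cdot\iota p$ holds for $k=\kappa\xi$ and is stable under composition, so it holds for all $k$. Now $k\mapsto k*u$ is inverse to $\iota$, since $\iota p*u=m(\eta p,u)=p$ and $\iota(k*u)=k\cdot\iota u=k$.
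\end{proof}

\begin{blanko}{Envelopes.}\label{envelope}
An \emph{envelope} of $P$ is a universal cocone $(\tau,\kappa)$ with a strict algebra structure $a$ on $M$, making $\tau$ a strict morphism, such that:
\begin{enumerate}
\item[(a)] $a\,T\kappa=\kappa\mu$ as cells $T^2P\to M$;
\item[(b)] two functors out of $TM$ are equal if they agree on $T\kappa$ and both restrict along $T\tau$ to the same functor of the form $\sigma\mu$.
\end{enumerate}
Composing (a) with $T\eta$ gives $a\,T\iota=\kappa$. We write $\FF P$ for the pinned algebra $\tau$.
\end{blanko}

\begin{prop}\label{prop:universal}
Suppose $P$ has an envelope. Then $\iota:P\to\End(\FF P)$ is an isomorphism of substitudes. For each strict algebra $W$, restriction along $\iota$ is an isomorphism from the category of strict morphisms $M\to W$ to the category of $P$-algebras in $W$. Consequently
\[
\pAlg_T(\FF P,\sigma)\cong\Subst_T(P,\End(\sigma))
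\]
for every pinned algebra $\sigma$.
\end{prop}

\begin{proof}
The first assertion is Lemma~\ref{lem:unit} together with $\kappa=a\,T\iota$.

Let $(A,\varphi)$ be a $P$-algebra in $(W,w)$, and put $\sigma=w\,TA$. By \eqref{eq:wcocone}, $w\,T\varphi$ is a cocone. So there is a unique functor $g:M\to W$ with $g\tau=\sigma$ and $g\kappa=w\,T\varphi$, and then $g\iota=w\eta\varphi=\varphi$. The functors $ga$ and $w\,Tg$ both restrict to $\sigma\mu$, and
\[
ga\,T\kappa=g\kappa\mu=w\,T\varphi\,\mu=w\mu\,T^2\varphi=w\,Tw\,T^2\varphi=w\,Tg\,T\kappa .
\]
By (b), $g$ is a strict morphism. Any strict $g$ with $g\tau\eta=A$ and $g\iota=\varphi$ satisfies $g\tau=\sigma$ and $g\kappa=ga\,T\iota=w\,T\varphi$. So $g$ is unique.

Since $\tau$ and $T\tau$ are bijective on objects, an algebra $2$-cell $g\to g'$ is the same as an $\alpha:A\to A'$ for which $wT\alpha$ is natural with respect to all of $M$. Naturality at $\iota p$ is the equation $\varphi p\cdot\alpha=wT\alpha\cdot\varphi'p$ defining homomorphisms. Conversely, applying $T$ and then $w$ to this equation gives naturality at every $\kappa\xi$, and these generate $M$. The last assertion follows from \ref{End}.
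\end{proof}

\begin{lemma}\label{lem:category}
Assume {\upshape (E)}. Then $P$ has a universal cocone with $M=P^\sharp$ and $\kappa=\eps$. In particular $P$ is unital.
\end{lemma}

\begin{proof}
Put $M=P^\sharp$ and $\kappa=\eps$. By Lemmas~\ref{lem:E} and~\ref{lem:calculus}(2), the cells
\[
\kappa,\qquad\kappa\mu\odot\kappa,\qquad\kappa\mu\mu\odot\kappa\mu\odot\kappa
\]
are exact, and each lies over the identity on the right. So cells out of $M$, $M\odot M$ and $M\odot M\odot M$ may be defined and compared on these three.

Define identities and composition by \eqref{eq:cocone}. The unit laws are
\[
\kappa\mu(T^2u)\cdot\kappa\xi=\kappa\,Tm(T^2u,\xi)=\kappa\xi,\qquad
\kappa\mu(T\eta\,\xi)\cdot\kappa(Tu)=\kappa\,Tm(T\eta\,\xi,Tu)=\kappa\xi .
\]
For associativity, naturality of $\mu$ gives
\begin{equation}\label{eq:mumu}
\kappa\mu\mu\Theta\cdot\kappa\mu\Xi=\kappa\,Tm(\mu\Theta,\mu\Xi)=\kappa\mu\,T^2m(\Theta,\Xi).
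\end{equation}
Using this and $\mu\mu=\mu\,T\mu$, we find
\begin{align*}
(\kappa\mu\mu\Theta\cdot\kappa\mu\Xi)\cdot\kappa\xi&=\kappa\,Tm(T^2m(\Theta,\Xi),\xi),\\
\kappa\mu\mu\Theta\cdot(\kappa\mu\Xi\cdot\kappa\xi)&=\kappa\,Tm(T\mu\,\Theta,Tm(\Xi,\xi)).
\end{align*}
These agree by $T$ applied to the third equation of \eqref{eq:subst}. So $M$ is a monad on $TC$.

Any cocone factors through $\kappa$ by a unique cell. This cell preserves identities, and it preserves composition because it does so on $\kappa\mu\odot\kappa$. Hence the cocone is universal, and $P$ is unital by Lemma~\ref{lem:unit}.
\end{proof}

\begin{prop}\label{prop:envelope}
Assume {\upshape (E)} and {\upshape (A)}. Then every substitude $P$ has an envelope, and $\FF P$ is a strict regular pattern.
\end{prop}

\begin{proof}
Let $M=P^\sharp$ as in Lemma~\ref{lem:category}. Since $P$ is pointed and unital, $\beta_P:(\mu\mu)_!T^2P\to\mu_!TM$ is invertible. So there is a unique cell $a:TM\to M$ over $(\mu,\mu)$ with $a\,T\kappa=\kappa\mu$. It is exact, because $\kappa\mu$ is.

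\emph{The cell $a$ is a functor.} It preserves identities, since $a\,T\kappa(T^2u)=\kappa\mu(T^2u)=\id$. For composition we must compare two cells $TM\odot TM\to M$ over $(\mu,\mu)$. Apply Lemma~\ref{lem:calculus}(3) with
\[
\varphi=T(\kappa\mu)\odot T\kappa,\qquad\psi=a\odot a,\qquad\psi\varphi=\kappa\mu\mu\odot\kappa\mu .
\]
The last two are exact, so it suffices to test on $k=T(\kappa\mu)\Theta$ and $k'=T\kappa\,\Xi$. Applying $T$ to \eqref{eq:cocone} gives
\begin{equation}\label{eq:Tcocone}
T(\kappa\mu)\Theta\cdot T\kappa\,\Xi=T\kappa\,T^2m(\Theta,\Xi).
\end{equation}
Thus $a(k\cdot k')=\kappa\mu\,T^2m(\Theta,\Xi)$, which is $ak\cdot ak'$ by \eqref{eq:mumu}.

\emph{It is an algebra structure.} We have $a\eta\kappa=a\,T\kappa\,\eta=\kappa\mu\eta=\kappa$, so $a\eta=1$. The profunctor $M$ is pointed, so $a\mu:T^2M\to M$ is exact by Lemma~\ref{lem:E}. So is $a\mu\,T^2\kappa=\kappa\mu\mu$. By Lemma~\ref{lem:calculus}(3), the equation $a\,Ta=a\mu$ may be tested on $T^2\kappa$, and indeed
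\[
a\,Ta\,T^2\kappa=a\,T\kappa\,T\mu=\kappa\mu\,T\mu=\kappa\mu\mu .
\]

By construction $\tau$ is strict and \ref{envelope}(a) holds. Condition \ref{envelope}(b) is Lemma~\ref{lem:calculus}(3) for $\varphi=T\kappa$ and $\psi=a$. Finally, the exact cell $a$ is the restriction along $T\tau$ of the cell defining \eqref{eq:exact}. Since $T\tau$ is bijective on objects, $\tau$ is exact.
\end{proof}

\section{The Hermida adjunction and the main theorem}\label{sec:main}

\begin{thm}\label{thm:main}
The following are equivalent for a doctrine $T$.
\begin{enumerate}
\item[\upshape(1)] $\End$ induces a biequivalence $\RPat_T\sim\Subst_T$.
\item[\upshape(2)] Every substitude on a category $C$ is isomorphic, over $C$, to $\End(\tau)$ for a strict regular pattern $\tau:TC\to M$.
\item[\upshape(3)] $T$ satisfies {\upshape (E)} and {\upshape (A)}.
\end{enumerate}
When they hold, the inverse biequivalence is a left $2$-adjoint $\FF:\Subst_T\to\pAlg_T$ to $\End$. A bijective-on-objects pinned algebra is then regular if and only if it is hereditary, and a substitude has the same algebras as its regular pattern.
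\end{thm}

In (1) we identify $\RPat_T$ with its strict part, by Proposition~\ref{prop:strict}. The necessity of (E) and (A) is the content of the next two lemmas.

\begin{lemma}\label{lem:necE}
Statement {\upshape (2)} implies {\upshape (E)}.
\end{lemma}

\begin{proof}
Let $f:C\to D$ be bijective on objects, and put $P=\End(Tf)=TD(Tf,\eta f)$. By (2) we may write $P=\End(\tau)$ for a strict regular pattern $\tau:TC\to(M,a)$. In any endomorphism substitude, $u$ is the identity and $m(\eta p,q)$ is the composite $p\cdot q$. Hence the cell $\eta_D:D(f,f)\to P$ defines a functor $d:D\to M$ with $df=\tau\eta$. The strict morphism $e=a\,Td:TD\to M$ satisfies $e\,Tf=\tau$, so it is bijective on objects.

We claim that $e$ induces the identity of $P$. Regard $p\in P$ as an arrow of $TD$. Then $T\eta_D(p)\in TP$. Computing in $\End(\tau)$ gives $m(T\eta_D(p),u)=e(p)$. Computing in $\End(Tf)$ gives $m(T\eta_D(p),u)=\mu\,T\eta_D(p)=p$. This proves the claim.

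Since $e\mu=a\,Te$, it follows that $e\,\hh_{Tf}=\hh_\tau$. This map is invertible, so $\hh_{Tf}$ is a split monomorphism. It is also a split epimorphism, with section $\eps\,T\eta_D$. Therefore $e$ is fully faithful, and so an isomorphism. Thus $Tf\cong\tau$ is exact.
\end{proof}

\begin{lemma}\label{lem:necA}
Statement {\upshape (2)} implies {\upshape (A)}.
\end{lemma}

\begin{proof}
We know that (E) holds. We first show that $\beta_P$ is invertible for every substitude $P$. Write $P=\End(\tau)$ with $\tau:TC\to(M,a)$ strict regular. The hereditary map identifies $P^\sharp$ with $M$, and $\eps$ with $a:TP\to M$. The cell $a:TM\to M$ is exact because $\tau$ is. The cell $a\,T\eps=\eps\mu$ is exact by Lemma~\ref{lem:E}. So $\beta_P$ is invertible by Lemma~\ref{lem:calculus}(3).

Now let $\Phi:TA\pro B$ be pointed and unital. We shall build a substitude having $\Phi$ as a retract. Put $C=A+B$, with inclusions $i$ and $j$, and define $\Psi:TA\pro C$ by
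\[
\Psi(1,i)=TA(1,\eta),\qquad\Psi(1,j)=\Phi .
\]
Then $\Psi$ is unital. It has a point $v$ over $(k,1)$, where $ki=\eta$ and $v$ is the identity on $A$. It suffices to show that $\beta_\Psi$ is invertible.

\emph{A substitude of presheaves.} Define $Q:TC\pro C$ by
\[
Q(y,c)=\int_{x\in TA}[\Psi^\sharp(x,y),\Psi(x,c)],
\]
with its evaluation cell $\ev:(T\Psi,Q)\to\Psi$ over $(\mu,1)$. Suppose $\Omega\to\Psi^\sharp$ is exact over $(g_0,g)$, and let $\Gamma$ be a path of profunctors. Then evaluation gives a bijection between cells $\Gamma\to Q$ over $(g,h)$ and cells $(\Omega,\Gamma)\to\Psi$ over $(g_0,h)$. By unitality and Lemma~\ref{lem:E}, this applies to $\eps\eta$, $\eps$, $\eps\mu$ and $\eps\mu\mu$.

Let $\psi_n$ range over $T^n\Psi$, and $q,\xi,\Xi$ over $Q,TQ,T^2Q$. We may define $u$ and $m$ by
\[
\ev(\eta\psi_0,u)=\psi_0,\qquad\ev(\mu\psi_2,m(\xi,q))=\ev(T\!\ev(\psi_2,\xi),q).
\]
The unit laws follow from $\mu\,T\eta=1=\mu\eta$:
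\begin{align*}
\ev(\psi_1,m(Tu,q))&=\ev(T\!\ev(T\eta\,\psi_1,Tu),q)=\ev(\psi_1,q),\\
\ev(\psi_1,m(\eta q,u))&=\ev(\eta\ev(\psi_1,q),u)=\ev(\psi_1,q).
\end{align*}
For associativity we have
\begin{align*}
\ev(\mu\mu\psi_3,m(Tm(\Xi,\xi),q))&=\ev(T\!\ev(T\mu\,\psi_3,Tm(\Xi,\xi)),q),\\
\ev(\mu\mu\psi_3,m(\mu\Xi,m(\xi,q)))&=\ev(\mu\,T^2\!\ev(\psi_3,\Xi),m(\xi,q)).
\end{align*}
Both right-hand sides equal $\ev(T\!\ev(T^2\!\ev(\psi_3,\Xi),\xi),q)$. So $Q$ is a substitude, and $\beta_Q$ is invertible.

\emph{The retraction.} Put $r=\mu\,Tk:TC\to TA$, so that $r\,Ti=1$. The formula $t(q)=\ev(Tv,q)$ defines a cell $t:Q\to\Psi$ over $(r,1)$. We have $\Psi^\sharp(1,Ti)=TA(1,\eta)^\sharp=TA(1,1)$. So by the Yoneda lemma, $t$ restricts to an isomorphism $Q(Ti,1)\to\Psi$. Its inverse is a cell $s:\Psi\to Q$ over $(Ti,1)$ with $ts=1$.

A cell $\varphi$ over $(g,1)$, with $g$ a strict morphism of free algebras, induces a cell $\varphi^\sharp$ over $(g,1)$ by $\varphi^\sharp\eps=\eps\,T\varphi$. The map $\beta$ is natural with respect to such cells. Applied to $s$ and $t$, this exhibits $\beta_\Psi$ as a retract of the restriction $\beta_Q(Ti,1)$. Hence $\beta_\Psi$ is invertible.
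\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(3)$\Rightarrow$(1). By Propositions~\ref{prop:universal} and~\ref{prop:envelope}, $\End$ has a left $2$-adjoint $\FF$ with invertible unit, taking values in strict regular patterns. The counit at $\sigma$ is $\sigma$ on objects and $\hh_\sigma$ on homs. So it is invertible exactly when $\sigma$ is bijective on objects and hereditary. This includes all strict regular patterns. We obtain (1), and also the statement about the hereditary condition.

The statement about algebras is Proposition~\ref{prop:universal}. Up to equivalence it is immaterial whether the algebras of a pattern are taken to be strict or pseudo-morphisms $M\to W$. Indeed every pseudo-morphism out of $TC$ is isomorphic to a strict one, and the proof of Proposition~\ref{prop:strict} then applies.

(1)$\Rightarrow$(2). Let $(f,\varphi):P\to\End(\tau')$ be an equivalence, with $\tau'$ strict regular. Then $f$ is an equivalence of categories. The two composites of $\varphi$ with a pseudo-inverse are conjugations by isomorphisms, so $\varphi$ identifies $P$ with $\End(\tau'\,Tf)$. The morphism $\tau'\,Tf$ is exact and essentially surjective. The first factor of its Gabriel factorisation is the required $\tau$.

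(2)$\Rightarrow$(3) is Lemmas~\ref{lem:necE} and~\ref{lem:necA}.
\end{proof}

\begin{blanko}{Feynman patterns.}
For $\K=\Cat$, call a regular pattern a \emph{Feynman pattern} if $C$ is a groupoid and $\tau\eta:C\to M_\iso$ is fully faithful. For $T=\Sym$ these are the Feynman categories, by \cite[Corollary 4.3 and the proof of Theorem 5.16]{BKW}.

The Kaufmann--Ward axiom that $TC\to M_\iso$ be an equivalence cannot be kept in general. For instance, if $T=G\times(-)$ for a nontrivial group $G$, the terminal operad has as envelope the indiscrete category on $G$, whereas $T1$ is discrete.
\end{blanko}

\begin{cor}\label{cor:operads}
Assume {\upshape (E)} and {\upshape (A)}. Then $T$-operads are biequivalent to regular patterns with fully faithful pinning. For $\K=\Cat$, $T$-operads with invertible $2$-cells are biequivalent to Feynman patterns with invertible $2$-cells.
\end{cor}

\begin{proof}
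The first statement holds because $\End(\tau)(\eta,1)=M(\tau\eta,\tau\eta)$. For the second we work with strict patterns. Restricting a fully faithful pinning along $C_\iso\to C$ gives a Feynman pattern, by (E) and Lemma~\ref{lem:calculus}(4).

Conversely, let $\tau_0:TG\to(M,a)$ be a Feynman pattern, and take the Gabriel factorisation $\tau_0\eta=hf$, with $f:G\to C$. Then $f$ identifies $G$ with $C_\iso$. Since $(a\,Th)\,Tf=\tau_0$, the pinned algebra $a\,Th$ is regular, again by (E) and Lemma~\ref{lem:calculus}(4).

These constructions are mutually inverse. Because the pinnings $h$ are fully faithful, the pin component of a morphism or of an invertible $2$-cell extends uniquely from $C_\iso$ to $C$.
\end{proof}

\section{Strongly finitary doctrines}\label{sec:fin}

In this section $\K=\Cat$, and we may argue with actual elements. A $2$-monad is \emph{strongly finitary} \cite{KL} if $TA\cong\int^nT(n)\times A^n$, with $n$ ranging over finite discrete categories. We construct envelopes as codescent objects, following the method used for polynomial monads by Batanin \cite{Batanin} and Weber \cite{WeberCod}.

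\begin{blanko}{Codescent objects.}\label{codescent}
Let $E_\bullet$ be a $2$-truncated simplicial category. Its codescent object is the universal functor $\tau:E_0\to M$ with a natural transformation $\gamma:\tau d_1\to\tau d_0$ such that $\gamma s_0=\id$ and $\gamma d_2\cdot\gamma d_0=\gamma d_1$. The functor $\tau$ is bijective on objects, and $M$ is generated by the arrows from $E_0$ and the components of $\gamma$.

These colimits commute with finite products (cf.~\cite{Lack}). To see this, extend $E_\bullet$ coskeletally. Then $M=\int^{[n]}[n]\times E_n$ is the fundamental category of the diagonal of the levelwise nerve of $E_\bullet$, and each of these operations preserves finite products. Hence a strongly finitary $T$ preserves codescent objects of this kind, and the forgetful $2$-functor from strict algebras creates them.
\end{blanko}

\begin{thm}\label{thm:finitary}
Let $T$ be a strongly finitary doctrine on $\Cat$.
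\begin{enumerate}
\item[\upshape(1)] Every substitude has an envelope. Hence $\End:\pAlg_T\to\Subst_T$ has a $2$-fully faithful left $2$-adjoint. Its essential image consists of the $\tau:TC\to(M,a)$ for which $a$ is a universal cocone for $\End(\tau)$.
\item[\upshape(2)] $\End$ induces a biequivalence $\RPat_T\sim\Subst_T$ if and only if {\upshape (E)} holds.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $E_0=TC$. Let $E_1$ be the category of elements of $TP$, with objects the $\xi\in TP(X,x)$ and morphisms the commutative squares. Let $E_2$ be the analogous category of composable pairs $(\Xi,\xi)$. Define
\begin{gather*}
d_1\xi=\mu X,\qquad d_0\xi=x,\qquad s_0x=Tu_x,\\
d_2(\Xi,\xi)=\mu\Xi,\qquad d_1(\Xi,\xi)=Tm(\Xi,\xi),\qquad d_0(\Xi,\xi)=\xi,\\
s_0\xi=(T^2u,\xi),\qquad s_1\xi=(T\eta\,\xi,Tu).
\end{gather*}
The simplicial identities follow from the monad laws, naturality, and the unit laws in \eqref{eq:subst}.

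The category of elements of any $T\Phi$ is a comma object of strict morphisms into $T[\Phi]$, and so is a strict algebra. If $e$ is its tautological nullary cell, the structure map classifies $\mu\,Te$. It follows from naturality and associativity of $\mu$ that $\mu$ itself, and all cells of the form $T\varphi$, induce strict morphisms. So $E_\bullet$ is a diagram of strict algebras.

Transformations $\tau d_1\to\tau d_0$ are the same as cells $TP\to M(\tau,\tau)$ over $(\mu,1)$. So the codescent object of $E_\bullet$ is a universal cocone $(\tau,\kappa)$. By \ref{codescent}, $M$ has a strict algebra structure $a$ for which $\tau$ is strict and $\kappa e$ is an algebra $2$-cell. Moreover $TM$ is the codescent object of $TE_\bullet$. Call $\Xi\in T^2P$ \emph{simple} if it is a component of $Te$. We have shown:
\begin{itemize}
\item[(i)] $TM$ is generated by the arrows from $T^2C$ and the arrows $T\kappa\,\Xi$ with $\Xi$ simple;
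\item[(ii)] $a\,T\kappa\,\Xi=\kappa\mu\Xi$ for simple $\Xi$.
\end{itemize}
Condition \ref{envelope}(b) follows from (i). For \ref{envelope}(a) we must extend (ii) to all $\Xi$.

By Lemmas~\ref{lem:unit} and~\ref{lem:extension}, $T\iota$ identifies $TP(X,x)$ with the set of arrows $X\to T\eta\,x$ of $TM$, and
\[
T\iota(Tu)=\id,\qquad T\iota\,Tm(\Xi,\xi)=T\kappa\,\Xi\cdot T\iota\,\xi .
\]
We prove $a\,T\iota\,\xi=\kappa\xi$ by induction on the length of $T\iota\,\xi$ as a word in the generators (i). For the empty word, $\xi=Tu$ and both sides are identities. Both sides are compatible with precomposition by arrows of $T^2C$. For simple $\Xi$, the inductive hypothesis for $\xi$ and (ii) give
\[
a(T\kappa\,\Xi\cdot T\iota\,\xi)=\kappa\mu\Xi\cdot\kappa\xi=\kappa\,Tm(\Xi,\xi),
\]
which completes the induction. Consequently
\[
a\,T\kappa=a\,Ta\,T^2\iota=a\mu\,T^2\iota=a\,T\iota\,\mu=\kappa\mu .
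\]
So $M$ is an envelope, and Proposition~\ref{prop:universal} gives the adjunction, with invertible unit. The counit at $\tau$ is the functor induced by the cocone $a$, whence the description of the image.

(2) By Theorem~\ref{thm:main} it suffices to show that (E) makes each $\FF P$ exact. By Lemma~\ref{lem:category} we have $M=P^\sharp$ and $\kappa=\eps$. We must show that
\[
\bar a:\mu_!TM\longrightarrow M(1,\mu),\qquad[h,k]\mapsto h\cdot ak,
\]
is bijective. Let $I\subset\mu_!TM$ be the image of $\beta_P$, consisting of the classes $[h,T\kappa\,\Xi]$. Since $a\,T\kappa=\kappa\mu$ is exact, $\bar a$ maps $I$ bijectively onto $M(1,\mu)$. So we need only show that $I$ is everything.

The set $I$ contains all classes $[h,\id]$, and is stable under the right action of $T^2C$. By (i), it remains to show that it is stable under the right action of $T\kappa\,\Xi$, for $\Xi\in T^2P(Z,X)$. Let $y\in I(x,T\mu\,Z)$. Since $\kappa\mu\mu$ is exact, $\bar ay=h\cdot\kappa\mu\mu\Theta$ for some $h$ and some $\Theta\in T^3P$ with target $Z$. The element $[h,T(\kappa\mu)\Theta]$ lies in $I$ and has the same image under $\bar a$, so it equals $y$. By \eqref{eq:Tcocone},
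\[
y\cdot T\kappa\,\Xi=[h,T\kappa\,T^2m(\Theta,\Xi)]\in I .\qedhere
\]
\end{proof}

\section{Examples and counterexamples}\label{sec:ex}

Condition (A) holds whenever $T$ carries the cells $\eps$ to exact cells, since $\eps\,T\eps$ is then exact. This is so, in particular, if $T$ preserves composition of profunctors.

\begin{blanko}{Operadic doctrines.}
Let $O$ be a one-coloured operad in $\V\text{-}\Cat$ such that $\Sigma_n$ acts freely on the objects of $O(n)$. Put $TA=\sum_nO(n)\otimes_{\Sigma_n}A^{\otimes n}$. Objects of $TA$ are orbits $\omega(\vec b)$ of pairs $(\omega,\vec b)$, and
\[
TA(x,\omega(\vec b))=\sum_{(\omega',\vec a)\in x}O(n)(\omega',\omega)\otimes\bigotimes_iA(a_i,b_i).
\]
So $T$ is a doctrine, and by the Yoneda lemma
\[
T\Phi(x,\omega(\vec b))=\int^{\vec a}TA(x,\omega(\vec a))\otimes\bigotimes_i\Phi(a_i,b_i).
\]
Substituting this formula into itself, and using the Yoneda lemma again, shows that $T$ preserves composites and that $\mu$ is exact at every $\Phi$. So Theorem~\ref{thm:main} applies over every $\V$. This covers planar, braided and symmetric monoidal categories, and actions of a strict monoidal category. The symmetric case with $\V=\mathbf{Set}$ is the theorem of \cite{BKW}.
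\end{blanko}

\begin{blanko}{Limits and colimits.}
Let $T$ be a lax or colax idempotent doctrine. Then $\mu$ has a left adjoint $\ell$, equal to $T\eta$ or $\eta T$, and the adjunction is $2$-natural. So $\mu_!$ is restriction along $\ell$, and $(T\mu)_!$ is restriction along $T\ell$. Since $T$ preserves restrictions, $T\eps$ is exact. The adjunction at $[\Phi]$ shows that $\mu$ is exact at $\Phi$. So (E) and (A) hold.

An example is the doctrine of countable products. Here $TA$ consists of families indexed by countable ordinals, and $T\Phi(x,y)=\prod_j\sum_i\Phi(x_i,y_j)$. Theorem~\ref{thm:main} becomes the correspondence between many-sorted infinitary clones and infinitary Lawvere theories.

This $T$ does not preserve composition of profunctors. Take the terminal profunctors $\Phi:1\pro B$ and $\Psi:B\pro1$, and families $x,y$ of lengths $1$ and $\omega$. Then $T(\Phi\odot\Psi)(x,y)=(\pi_0B)^\omega$, while $(T\Phi\odot T\Psi)(x,y)=\pi_0(B^\omega)$. These differ when $B$ is an infinite zigzag. So the theorem holds beyond the doctrines that extend to pseudomonads on profunctors.
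\end{blanko}

\begin{blanko}{Cartesian monads.}
A cartesian monad $T_0$ on $\E$ induces a doctrine on $\Cat(\E)$, which acts on a profunctor by applying $T_0$ to its underlying span. The functors $\mu$ and $T\mu$ are discrete fibrations, so $\mu_!$ and $(T\mu)_!$ leave the apex of a span unchanged. Hence $T\eps$ is exact. Exactness of $\mu$ at $\Phi$ says that a naturality square of the multiplication of $T_0$ is a pullback, and so it holds. Theorem~\ref{thm:main} therefore applies in the setting of \cite{Leinster,Hermida}, which includes virtual double categories and globular operads.
\end{blanko}

\begin{prop}\label{prop:notE}
The strongly finitary doctrine $TA=A\times A$ on $\Cat$, with $\eta a=(a,a)$ and $\mu(a,b,c,d)=(a,d)$, satisfies {\upshape (A)} but not {\upshape (E)}.
\end{prop}

\begin{proof}
It preserves composition of profunctors, so (A) holds. Let $\Phi:1\pro1$ be a two-element set. It is pointed, and $\mu$ maps the $16$ elements of $T^2\Phi$ to the $4$ elements of $T\Phi$. So (E) fails by Lemma~\ref{lem:E}.
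\end{proof}

\begin{prop}\label{prop:notA}
There is a finitary doctrine on $\Cat$ that satisfies {\upshape (E)} and has a substitude not equivalent to $\End(\sigma)$ for any pinned algebra $\sigma$. In particular it does not satisfy {\upshape (A)}.
\end{prop}

\begin{proof}
Consider the commutative monoid $\{1,e,0\}$, with $e^2=e$ and $0$ absorbing. Let $T_1$ and $T_e$ be the identity of $\Cat$, and let $T_0$ be the preorder reflection. These preserve sums, and $T_kT_l=T_{kl}$. So $T=T_1+T_e+T_0$ is a $2$-monad, whose multiplication is the identity on each summand. It is finitary and a doctrine. Since $\mu$ is invertible on each summand, it is exact at every profunctor, and (E) holds. A strict algebra is a category with an action of the monoid, by functors $F_k$, such that $F_0$ identifies parallel arrows.

Let $G$ be the free category on arrows $p,p':x\to y$ and $q:y\to z$. Grade it over the monoid by giving $p,p',q$ the degrees $1,e,0$. Let $C=\{x,y,z\}$ be discrete, and let $P((k,c),c')$ be the set of arrows $c\to c'$ of degree $k$. Define $u$ and $m$ by the identities and composition of $G$.

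We check that $m$ is well defined. The only issue is that the summand $T_0P$ of $TP$ remembers just the source, target and degree of an arrow, which is then to be followed by an arrow of degree $0$. But arrows of degree $0$ start at $x$ or $y$, and arrows into $x$ or $y$ are determined by source, target and degree. The axioms \eqref{eq:subst} are inherited from $G$. So $P$ is a substitude, and in it $m(p,q)\neq m(p',q)$.

Now take any $P$-algebra in a strict algebra $W$. It sends $p$ and $p'$ to arrows $x\to y$ and $F_ex\to y$. Then $F_ep$ and $F_ep'$ are parallel, so
\[
F_0p=F_0F_ep=F_0F_ep'=F_0p'.
\]
Hence $m(p,q)$ and $m(p',q)$ have the same image $F_0p\cdot q$. So no morphism $P\to\End(\sigma)$ is injective on operations, and none is an equivalence. By Theorem~\ref{thm:main}, (A) fails.
\end{proof}

\section*{Appendix: extension to profunctors}

We prove Lemma~\ref{lem:extension} by the usual device of collages. Put
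\[
T\Phi=T[\Phi](Ti,Tj).
\]
A unary cell induces a functor between collages, and hence a cell between the images.

A path $\Phi_1,\dots,\Phi_n$ has a collage $K$, with inclusions $i_0,\dots,i_n$ such that $K(i_k,i_l)=\Phi_{k+1}\odot\dots\odot\Phi_l$ for $k<l$. The collage of each such composite is a full subcategory of $K$. Since $T$ preserves fully faithful functors,
\[
T(\Phi_{k+1}\odot\dots\odot\Phi_l)\cong TK(Ti_k,Ti_l).
\]
Composition in $TK$ now provides natural and associative maps $T\Phi\odot T\Psi\to T(\Phi\odot\Psi)$.

For the hom profunctor of $A$, the codiagonal $\pi:[A(1,1)]\to A$ is right adjoint to $i$ and satisfies $\pi j=1$. So $T\pi$ induces a natural isomorphism $T(A(1,1))\cong TA(1,1)$. The unit laws follow on applying $T$ to the functors that merge the two copies of $A$ in the collage of $(A(1,1),\Phi)$, and the two copies of $B$ in that of $(\Phi,B(1,1))$.

Thus $T$ is a normal lax double functor on profunctors. Lax double functors between equipments preserve restrictions (\cite[\S6]{Shulman}, \cite[\S7]{CS}), so $T(K(p,q))=TK(Tp,Tq)$. Normality makes this compatible with composition in $K$ and with the action of functors on homs.

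Finally, define $\eta$ and $\mu$ at $\Phi$ by the action on homs of the functors $\eta_{[\Phi]}$ and $\mu_{[\Phi]}$. Every cell with at least one input is composition in the collage of a path, followed by a functor between collages. Every nullary cell is the identity cell of a category, followed by a unary cell. The functors $\eta_K$ and $\mu_K$ preserve composition and identities, are natural in $K$, and satisfy the monad laws. The remaining assertions follow. \qed

\begin{thebibliography}{99}\small

\bibitem{AFG} M.~Anel, M.~Fiore and N.~Gambino, \emph{Operadic 2-rigs}, arXiv:2607.12705.

\bibitem{BHS} S.~Barkan, R.~Haugseng and J.~Steinebrunner, \emph{Envelopes for algebraic patterns}, arXiv:2208.07183.

\bibitem{Batanin} M.~Batanin, \emph{The Eckmann--Hilton argument and higher operads}, Adv. Math. 217 (2008).

\bibitem{BKW} M.~Batanin, J.~Kock and M.~Weber, \emph{Regular patterns, substitudes, Feynman categories and operads}, Theory Appl. Categ. 33 (2018), 148--192.

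\bibitem{Burroni} A.~Burroni, \emph{$T$-cat\'egories (cat\'egories dans un triple)}, Cahiers Topologie G\'eom. Diff\'erentielle 12 (1971).

\bibitem{Caviglia} G.~Caviglia, \emph{The Dwyer--Kan model structure for enriched coloured PROPs}, arXiv:1510.01289.

\bibitem{Chikhladze} D.~Chikhladze, \emph{Lax formal theory of monads, monoidal approach to bicategorical structures and generalized operads}, arXiv:1412.4628.

\bibitem{CCH} D.~Chikhladze, M.~M.~Clementino and D.~Hofmann, \emph{Representable $(\mathbb T,\mathbf V)$-categories}, arXiv:1410.6695.

\bibitem{CS} G.~Cruttwell and M.~Shulman, \emph{A unified framework for generalized multicategories}, Theory Appl. Categ. 24 (2010).

\bibitem{DS} B.~Day and R.~Street, \emph{Abstract substitution in enriched categories}, J. Pure Appl. Algebra 179 (2003).

\bibitem{Getzler} E.~Getzler, \emph{Operads revisited}, in: Algebra, Arithmetic, and Geometry, Vol.~I, Progr. Math. 269 (2009).

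\bibitem{Guitart} R.~Guitart, \emph{Relations et carr\'es exacts}, Ann. Sci. Math. Qu\'ebec 4 (1980).

\bibitem{HK} R.~Haugseng and J.~Kock, \emph{$\infty$-operads as symmetric monoidal $\infty$-categories}, arXiv:2106.12975.

\bibitem{Hermida} C.~Hermida, \emph{From coherent structures to universal properties}, J. Pure Appl. Algebra 165 (2001).

\bibitem{HST} D.~Hofmann, G.~Seal and W.~Tholen (eds.), \emph{Monoidal Topology}, Cambridge University Press, 2014.

\bibitem{Hyland} J.~M.~E.~Hyland, \emph{Elements of a theory of algebraic theories}, arXiv:1311.7642.

\bibitem{KW} R.~Kaufmann and B.~Ward, \emph{Feynman categories}, Ast\'erisque 387 (2017).

\bibitem{KL} G.~M.~Kelly and S.~Lack, \emph{Finite-product-preserving functors, Kan extensions, and strongly-finitary 2-monads}, Appl. Categ. Structures 1 (1993).

\bibitem{Koudenburg} S.~R.~Koudenburg, \emph{A double-dimensional approach to formal category theory}, arXiv:1511.04070.

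\bibitem{Lack} S.~Lack, \emph{Codescent objects and coherence}, J. Pure Appl. Algebra 175 (2002).

\bibitem{Leinster} T.~Leinster, \emph{Higher Operads, Higher Categories}, Cambridge University Press, 2004.

\bibitem{Power} A.~J.~Power, \emph{A general coherence result}, J. Pure Appl. Algebra 57 (1989).

\bibitem{Shulman} M.~Shulman, \emph{Framed bicategories and monoidal fibrations}, Theory Appl. Categ. 20 (2008).

\bibitem{WeberCod} M.~Weber, \emph{Internal algebra classifiers as codescent objects of crossed internal categories}, Theory Appl. Categ. 30 (2015).

\bibitem{WeberKan} M.~Weber, \emph{Algebraic Kan extensions along morphisms of internal algebra classifiers}, Tbilisi Math. J. 9 (2016).

\bibitem{Zetto} M.~Zetto, \emph{Enriched $\infty$-operads as marked algebras}, arXiv:2607.06676.

\end{thebibliography}

\end{document}
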